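# A short proof of well-posedness for the parabolic and hyperbolic Liouville equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the well-posedness and invariance theorems of Oh, Robert and Wang for the stochastic heat and damped wave equations on $\mathbb T^2$ with nonlinearity $e^{\beta u}$. The main observation is that, off an event of small probability, one Gaussian computation bounds all moments of the multiplicative chaos. Kolmogorov's criterion and a Gronwall argument in the supremum norm then treat both equations at once. For the wave equation the proof covers $\beta^2<8(2-\sqrt3)\pi\approx2.14\pi$. The best previous range was $\beta^2<1.2\pi$.

## 1. The result

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, let $\xi$ be space-time white noise, and let $\beta,\lambda\ne0$. We study $Lu+c\lambda\beta e^{\beta u}=\zeta$ in two cases.

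| | $L$ | $c$ | $\zeta$ | state $\vec u$ | $\mathcal H^s$ | $D$ |
|---|---|---|---|---|---|---|
| heat | $\partial_t+\frac12(1-\Delta)$ | $\frac12$ | $\xi$ | $u$ | $H^s$ | $4$ |
| wave | $\partial_t^2+\partial_t+1-\Delta$ | $1$ | $\sqrt2\,\xi$ | $(u,\partial_tu)$ | $H^s\times H^{s-1}$ | $3$ |

Here $D$ is the scaling dimension of space-time. Let $\mu$ be the centred Gaussian measure with covariance $(1-\Delta)^{-1}$, tensored with spatial white noise in the wave case. Let $L\Psi=\zeta$, with $\vec\Psi(0)\sim\mu$ independent of $\xi$. The process $\vec\Psi$ is stationary, with continuous paths in $\mathcal H^{-\varepsilon}$ for every $\varepsilon>0$.

Let $S_N$ be the Fourier multiplier $\chi(n/N)$, where $\chi$ is a real, even Schwartz function with $\chi(0)=1$. This covers both regularizations $\mathbf P_N$ and $\mathbf Q_N$ of [ORW]. Put
$$\Psi_N=S_N\Psi,\qquad C_N=e^{-\beta^2\mathbb E\Psi_N^2/2},\qquad \Theta_N=C_Ne^{\beta\Psi_N}.$$
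Fix deterministic data $\vec v_0$, in $L^\infty$ (heat) or in $\mathcal H^s$ with $s>1$ (wave). The regularized equation is
$$Lu_N+c\lambda\beta C_Ne^{\beta u_N}=S_N\zeta,\qquad \vec u_N(0)=\vec v_0+S_N\vec\Psi(0).\tag{A}$$
When $\lambda>0$ and $S_N$ has a nonnegative kernel, we also consider
$$Lu_N+c\lambda\beta C_NS_Ne^{\beta S_Nu_N}=\zeta,\qquad \vec u_N(0)=\vec\Psi(0),\tag{B}$$
and the probability measures $d\rho_N\propto\exp\big(-\lambda C_N\int e^{\beta S_Nu}dx\big)\,d\mu$. Finally, set
$$\beta_*^2=4\pi\big(\sqrt D-\sqrt{D-2}\big)^2=\begin{cases}8\pi/(3+2\sqrt2)\approx1.37\pi&\text{(heat)},\\ 8(2-\sqrt3)\pi\approx2.14\pi&\text{(wave)}.\end{cases}$$

**Theorem.** *The following hold for every $\varepsilon>0$.*

**(i)** *Let $\beta^2<\beta_*^2$, with $\lambda$ of either sign. There is an almost surely positive stopping time $\tau$, depending on $\vec v_0$ only through its norm, such that the solution of (A) exists on $[0,\tau]$ with probability tending to one, and $\vec u_N$ converges in probability in $C([0,\tau];\mathcal H^{-\varepsilon})$.*

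**(ii)** *Let $\lambda>0$, and let $\beta^2<4\pi$ (heat) or $\beta^2<\beta_*^2$ (wave). The solutions of (A) and (B) are global, and they converge in probability in $C([0,T];\mathcal H^{-\varepsilon})$ for every $T$.*

**(iii)** *The limits do not depend on $\chi$. They are non-trivial: almost surely, they solve the linear equation $Lu=\zeta$ on no interval $(0,t)$.*

**(iv)** *Under the hypotheses of (ii), $\rho_N$ converges in total variation to a measure $\rho$ equivalent to $\mu$. With suitably coupled data of law $\rho_N$, the solutions of the equation in (B) converge as in (ii). Their limit has law $\rho$ at every time.*

### Previous results and what is new

Garban [G] solved the heat equation locally for $\beta^2<\beta_*^2$, and proved convergence of the approximations for $\beta^2<8\pi/(7+4\sqrt3)$. Oh, Robert and Wang proved the heat case of the Theorem in [ORW, Theorems 1.1, 1.2, 1.6]. For the wave equation they proved (i) and (iv) when $\lambda>0$ and $\beta^2<\frac{32-16\sqrt3}5\pi\approx0.86\pi$ [ORW, Theorems 1.8, 1.9]. The Theorem contains all five of these results.

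Forlano and Zine [FZ] developed an $L^\infty$ theory for the wave equation. For $\beta^2<6\pi/5$ it gives local solutions for either sign of $\lambda$, and invariant global dynamics for $\lambda>0$. They also obtain almost sure convergence and treat the sinh-Gordon model, neither of which we consider.

The defocusing heat equation was solved independently in [HKK1]. It is now understood for all $\beta^2<8\pi$ [HKK2, CH]. We do not reprove that extension.

Our contributions are the proof and the larger range for the wave equation.

- Lemma 3 below replaces Kahane's inequality and the multifractal moment estimates of [ORW].
- One supremum-norm argument replaces the fractional product and chain rules, the Aubin–Lions argument, the Strichartz estimates, and the splitting of the wave equation into a system.
- For $\lambda>0$, a pointwise inequality replaces the compactness argument (heat). An induction on unit time intervals replaces Bourgain's invariant measure argument (wave).

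Several ideas are borrowed. Subtracting $\Psi$ is the method of [DPD]. Pairing a bounded remainder with a positive chaos comes from [G, ORW, FZ], and the use of the sign of $\lambda$ comes from [ORW, HKK1]. Discarding large values of the field before computing a moment is the device Berestycki [B] applies to the second moment. Covariance estimates like Lemma 2 appear in [HS, Z]; we prove the one we need. No result of these papers is used.

**Conventions.** Fix $T$ and put $\Sigma=[0,T]\times\mathbb T^2$. Implicit constants may depend on $T,\beta,\chi$, but never on $N$ or $M$. We allow $\chi$ to depend on $N$, taking one of two fixed values. Interlacing two choices then shows that every limit below is independent of $\chi$.

For $z=(t,x)$ and $z'=(t',x')$, write $|z-z'|=|t-t'|+|x-x'|$ and
$$d(z,z')=\begin{cases}|t-t'|^{1/2}+|x-x'|&\text{(heat)},\\ |z-z'|&\text{(wave)},\end{cases}\qquad [f]_\kappa=\sup_{z\in\Sigma}\int_\Sigma\frac{|f(y)|}{d(z,y)^\kappa}\,dy .$$
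Put $\gamma=|\beta|/\sqrt{2\pi}$. In every case of the Theorem, $\gamma^2<2$.

## 2. Kernels and covariances

The forward fundamental solution $K$ of $L$ vanishes for $t\le0$. For $t>0$ it is the periodization of
$$\frac{e^{-t/2}e^{-|x|^2/2t}}{2\pi t}\quad\text{(heat)},\qquad e^{-t/2}\,\frac{\cos\big(\frac{\sqrt3}2\sqrt{t^2-|x|^2}\big)}{2\pi\sqrt{t^2-|x|^2}}\,\mathbf 1_{|x|<t}\quad\text{(wave)}.$$
The second expression is $e^{-t/2}$ times the classical Klein–Gordon kernel of mass $\sqrt3/2$, and only finitely many of its translates contribute for $t\le T$. The cosine is negative only if $\sqrt{t^2-|x|^2}>\pi/\sqrt3>1$. Hence
$$K\ge0\quad\text{(heat)},\qquad K\ge-C\,\mathbf 1_{t>1}\quad\text{(wave)}.\tag{1}$$
Write $K_z(y)=K(z-y)$ and $(KF)(z)=\int_\Sigma K_zF$. Thus $KF$ solves $Lw=F$ with zero data.

**Lemma 1.** *For $0<\kappa<2$ there is $\theta>0$ such that $[K_z]_\kappa\lesssim1$ and $[K_z-K_{z'}]_\kappa\lesssim|z-z'|^\theta$ for $z,z'\in\Sigma$.*

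*Proof.* The integral of $|K|$ over any $d$-ball of radius $r$ is $O(r^2)$. For the heat kernel this follows from $\int K(t,x)\,dx\le1$. The wave kernel on $\mathbb R^2$ is at most $(t-|x|)^{-1/2}|x|^{-1/2}$ in absolute value, so integrating first in $t$ and then in $x$ gives $O(r^{1/2}r^{3/2})$. Summing over dyadic $r$ proves the first bound.

Next we estimate increments in $L^1$. In the heat case put $\sigma=t$. In the wave case put $\sigma=t-|x|$ and work on $\mathbb R^2$, where the kernel has bounded support; periodization does not increase $L^1$ norms. For $\delta\le1$ and bounded times, the formulas give
$$\int_{\sigma\le3\delta}|K|\lesssim\delta^{1/2},\qquad |\nabla_{t,x}K|\lesssim\delta^{-3}\ \text{ on }\{\sigma\ge\delta\}.$$
If $h=|z-z'|\le\delta$, splitting at $\sigma=2\delta$ yields $\|K_z-K_{z'}\|_{L^1}\lesssim\delta^{1/2}+h\delta^{-3}$. The choice $\delta=h^{1/4}$ makes this $O(h^{1/8})$. To conclude, take $\kappa<\kappa'<2$ and use Hölder's inequality
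$$[f]_\kappa\le\|f\|_{L^1}^{1-\kappa/\kappa'}[f]_{\kappa'}^{\kappa/\kappa'}.\qquad\square$$

**Lemma 2.** *Put $X_N=\beta\Psi_N$. Uniformly in $N,M\ge1$ and $z,z'\in\Sigma$,*
$$\mathbb E\,X_N(z)X_M(z')=-\gamma^2\log\big(d(z,z')+N^{-1}+M^{-1}\big)+O(1).$$

*Proof.* Let $\Gamma(t,x)$ be the covariance of $\Psi$ at time lag $t\ge0$ and space lag $x$. In the heat case its Fourier multiplier is $\langle n\rangle^{-2}e^{-t\langle n\rangle^2/2}$, where $\langle n\rangle^2=1+|n|^2$. Therefore
$$\Gamma(t,x)=\frac12\int_t^\infty K(s,x)\,ds=\int_t^{T+1}\frac{e^{-|x|^2/2s}}{4\pi s}\,ds+O(1)=-\frac1{2\pi}\log(\sqrt t+|x|)+O(1).$$

In the wave case $\Gamma(0,\cdot)$ is the same function as in the heat case. Let $k_n(t)$ be the multiplier of $K(t)$. The multiplier of $\Gamma(t)$ is $\langle n\rangle^{-2}(k_n'+k_n)$, whose derivative is $-k_n$. Hence $\Gamma(t,x)=\Gamma(0,x)-\int_0^tK(s,x)\,ds$.

For $x\in[-\pi,\pi)^2$, the nonzero translates contribute $O(1)$ to this integral. In the main term, the exponential times the cosine is $1+O(s)$. So
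$$\int_0^tK(s,x)\,ds=\int_0^t\frac{\mathbf 1_{s>|x|}\,ds}{2\pi\sqrt{s^2-|x|^2}}+O(1)=\frac1{2\pi}\log\Big(1+\frac t{|x|}\Big)+O(1).$$
In both cases, then, $\Gamma(t,x)=-\frac1{2\pi}\log(r+|x|)+O(1)$, with $r=\sqrt t$ or $r=t$.

Finally, let $N\le M$. The kernel of $S_NS_M$ has integral $1$ and is $O(N^2(1+N|y|)^{-3})$. The triangle inequality gives
$$\Big|\log\frac{r+|x-y|}{r+|x|+N^{-1}}\Big|\le\log(1+N|y|)+\log\Big(1+\frac1{N|x-y|}\Big).$$
The right side has uniformly bounded integral against $N^2(1+N|y|)^{-3}dy$. $\square$

We record two consequences for second moments. Since $\mathbb E\,\Theta_N(z)\Theta_M(z')=\exp\mathbb E X_N(z)X_M(z')$, the function
$$\mathbb E\big[(\Theta_N-\Theta_M)(z)\,(\Theta_N-\Theta_M)(z')\big]$$
is $O(d(z,z')^{-\gamma^2})$. For fixed $t,t'$ it tends to $0$ in measure as $N,M\to\infty$, because $\Gamma(|t-t'|,\cdot)\in L^2$. Dominated convergence gives
$$\int_\Sigma f\Theta_N\ \text{ converges in }L^2(\Omega)\quad\text{for deterministic } f\text{ with }[f]_{\gamma^2}<\infty.\tag{2}$$

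Fix $a\in(\gamma^2/2,1)$. We have $\|F\|_{H^{-a}}^2=\iint G_a(x-x')F(x)F(x')$, where the Bessel kernel satisfies $0\le G_a(x)\lesssim|x|^{2a-2}$. As $|x|^{2a-2-\gamma^2}$ is integrable, the same argument shows that for bounded deterministic $g$,
$$(g\Theta_N)(t)\ \text{ converges in }L^2(\Omega;H^{-a}),\text{ uniformly in }t.\tag{3}$$
Positivity of $G_a$ also gives
$$|F|\le F'\ \Longrightarrow\ \|F\|_{H^{-a}}\le\|F'\|_{H^{-a}}.\tag{4}$$

## 3. The main estimate

In Sections 3 and 4 we assume $\beta^2<\beta_*^2$, that is, $\gamma<\sqrt{2D}-\sqrt{2D-4}$. This allows us to fix $\alpha$ with
$$\alpha>\sqrt{2D},\qquad 0<\kappa:=\alpha\gamma-\gamma^2/2<2.$$
For $M=1,2,4,\dots$ choose a set $\Sigma_M$ of $O(M^D)$ points that is $M^{-1}$-dense in $(\Sigma,d)$. Define the event
$$G_A=\{X_M(y)\le\alpha\gamma\log M+A\ \text{ for all dyadic } M\text{ and all }y\in\Sigma_M\}.$$
By Lemma 2, $\mathbb E e^{(\alpha/\gamma)X_M(y)}\lesssim M^{\alpha^2/2}$. Markov's inequality and a union bound give
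$$\mathbb P(G_A^c)\lesssim e^{-\alpha A/\gamma}\sum_MM^{D-\alpha^2/2}\lesssim e^{-\alpha A/\gamma}.\tag{5}$$

**Lemma 3.** *For every integer $n\ge1$ and every deterministic $f$, uniformly in $N$,*
$$\mathbb E\Big[\mathbf 1_{G_A}\Big(\int_\Sigma|f|\,\Theta_N\Big)^n\Big]\le C_{n,A}\,[f]_\kappa^n .$$

*Proof.* Fix $z_1,\dots,z_n\in\Sigma$. Put $\delta_1=1$ and
$$\delta_i=N^{-1}+\min_{j<i}d(z_i,z_j)\qquad(i\ge2).$$
Choose a dyadic $M_i$ comparable to $\delta_i^{-1}$, and a point $y_i\in\Sigma_{M_i}$ with $d(y_i,z_i)\le M_i^{-1}$. Set
$$Y_i=X_N(z_i)-X_{M_i}(y_i).$$

By Lemma 2, the covariance of a term of $Y_i$ with a term of $Y_j$ is
$$-\gamma^2\log\big(d(z_i,z_j)+\epsilon_i+\epsilon_j\big)+O(1),$$
where $\epsilon_i=N^{-1}$ for the term $X_N(z_i)$ and $\epsilon_i=\delta_i$ for the term $X_{M_i}(y_i)$, and likewise for $\epsilon_j$. If $j<i$, then $N^{-1}\le\delta_i\le N^{-1}+d(z_i,z_j)$. The two choices of $\epsilon_i$ therefore give the same value up to $O(1)$, and they cancel in $\mathbb E\,Y_iY_j$. Using the same formula for $j=i$, we obtain
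$$\mathbb E\,Y_iY_j=O(1)\quad(j\ne i),\qquad \mathbb E\,Y_i^2=\gamma^2\log(N\delta_i)+O(1).$$

On $G_A$ we have $\Theta_N(z_i)\lesssim_A N^{-\gamma^2/2}\delta_i^{-\alpha\gamma}e^{Y_i}$. Since $\sum Y_i$ is a centred Gaussian variable,
$$\mathbb E\Big[\mathbf 1_{G_A}\prod_{i=1}^n\Theta_N(z_i)\Big]\lesssim_{n,A}\prod_{i=1}^nN^{-\gamma^2/2}\delta_i^{-\alpha\gamma}(N\delta_i)^{\gamma^2/2}=\prod_{i=1}^n\delta_i^{-\kappa}\le\prod_{i=2}^n\sum_{j<i}d(z_i,z_j)^{-\kappa}.$$
Multiply by $\prod|f(z_i)|$ and integrate in the order $z_n,\dots,z_1$. The integral in $z_i$ contributes at most $(i-1)[f]_\kappa$ for $i\ge2$. The last one contributes $\|f\|_{L^1}\lesssim[f]_\kappa$. $\square$

We use Kolmogorov's criterion in the following form [RY, Theorem I.2.1]. Let $Z$ be a continuous Banach-valued process on $\Sigma$ with $\mathbb E\|Z(z)-Z(z')\|^n\le C|z-z'|^{\theta n}$. If $0<\eta<\theta-3/n$, then its $\eta$-Hölder seminorm has $n$-th moment $O(C)$.

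**Proposition 4.** *There are $\eta\in(0,1)$ and a tight family of random variables $\Lambda_N$ such that*
$$\int_\Sigma|K_z-K_{z'}|\,\Theta_N\le\Lambda_N|z-z'|^\eta\qquad\text{for all }z,z'\in\Sigma,\tag{6}$$
$$\int_{[s,t]\times\mathbb T^2}|K_{(t,x)}|\,\Theta_N\le\Lambda_N(t-s)^\eta\qquad\text{for all }0\le s\le t\le T,\ x\in\mathbb T^2.\tag{7}$$
*Moreover, for every deterministic compact set $\mathcal C\subset L^\infty(\Sigma)$,*
$$\sup_{g\in\mathcal C}\big\|K\big(g(\Theta_N-\Theta_M)\big)\big\|_\infty\to0\quad\text{in probability as }N,M\to\infty.\tag{8}$$

*Proof.* By Lemmas 1 and 3, Kolmogorov's criterion applies with $n>3/\theta$ to the $L^1(\Sigma)$-valued process $z\mapsto\mathbf 1_{G_A}K_z\Theta_N$. So the best constant $\Lambda_N$ in (6) satisfies
$$\mathbb P(\Lambda_N>\Lambda)\le\mathbb P(G_A^c)+C_A\Lambda^{-n}.$$
Tightness follows from (5). To get (7), take $z=(t,x)$ and $z'=(s,x)$ in (6), and note that $K_{z'}$ vanishes after time $s$.

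On the event $\{\Lambda_N,\Lambda_M\le\Lambda\}$, estimates (6) and (7) give the function
$$(z,g)\mapsto K\big(g(\Theta_N-\Theta_M)\big)(z)$$
a deterministic modulus of continuity on the compact set $\Sigma\times\mathcal C$. At each fixed $(z,g)$ the function tends to $0$ in probability, by (2) and Lemma 1. Taking a finite net proves (8). $\square$

## 4. Proof of (i)

Let $L\varphi=0$, with data $\vec v_0$ in (A) and zero data in (B). Put $b=c\lambda\beta^2e^{\beta\varphi}$. Then $|b|\le B$ on $\Sigma$, where $B$ depends only on $T,\beta,\lambda$ and the norm of $\vec v_0$. Write
$$u_N=\Psi_N+\varphi-w_N/\beta\ \text{ in (A)},\qquad u_N=\Psi-w_N/\beta\ \text{ in (B)}.$$
Both equations become
$$w_N=J_NK\big(b\,e^{-J_Nw_N}\Theta_N\big),\tag{9}$$
with $J_N=\mathrm{Id}$ in (A) and $J_N=S_N$ in (B). In either case $J_N$ is convolution with a probability measure. Since $S_N\vec\Psi\to\vec\Psi$ almost surely in $C([0,T];\mathcal H^{-\varepsilon})$, it suffices to prove that $\vec w_N$ converges in $C_t\mathcal H^0$.

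For fixed $N$ the function $\Theta_N$ is bounded, so bounded solutions of (9) are unique. For $R\ge0$, replace $e^{-y}$ in (9) by
$$f_R(y)=\min(e^{-y},e^R).$$
This function is bounded and Lipschitz, with both constants equal to $e^R$. Picard iteration gives a unique solution $w_N^R\in C(\Sigma)$ of the modified equation. It solves (9) for as long as $w_N^R\ge-R$.

**Proposition 5.** *For each $R$, $w_N^R$ converges in probability in $C(\Sigma)$. In the wave case, $\partial_tw_N^R$ also converges in probability in $C([0,T];H^{-1})$.*

*Proof.* Drop the superscript $R$. By tightness we may work on $\{\Lambda_N,\Lambda_M\le\Lambda\}$, with constants depending on $\Lambda$, $R$ and $B$.

By (6) and (7), the map $g\mapsto K(g\Theta_N)$ is bounded from $L^\infty$ to $C^\eta(\Sigma)$. Hence $w_N$ lies in a fixed ball of $C^\eta$, and $bf_R(w_N)$ lies in a fixed compact set $\mathcal C\subset L^\infty$. Since $\|J_Nv-v\|_\infty\lesssim N^{-\eta}\|v\|_{C^\eta}$, we also have
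$$w_N=K\big(bf_R(w_N)\Theta_N\big)+O(N^{-\eta}).$$
Therefore
$$w_N-w_M=K\big(b\,(f_R(w_N)-f_R(w_M))\,\Theta_M\big)+e_{N,M},$$
where $\|e_{N,M}\|_\infty\to0$ in probability by (8).

Let $m(t)$ be the supremum of $|w_N-w_M|$ on $[0,t]\times\mathbb T^2$, with $m(t)=0$ for $t\le0$. Split the time integral at $t-\delta$ and apply (7) to each part:
$$m(t)\le\|e_{N,M}\|_\infty+Be^R\Lambda\big(\delta^\eta m(t)+T^\eta m(t-\delta)\big).$$
Choose $\delta$ with $Be^R\Lambda\delta^\eta\le\frac12$ and iterate $\lceil T/\delta\rceil$ times. This gives $m(T)\lesssim\|e_{N,M}\|_\infty$, which proves the first claim.

In the wave case, (3) and (4) show that $Lw_N$ is bounded in probability in $L^2_tH^{-a}$. Since $|k_n'|+\langle n\rangle|k_n|\lesssim1$, the same holds for $\vec w_N$ in $C_t\mathcal H^{1-a}$, and hence for $\partial_t^2w_N$ in $L^2_tH^{-2}$. For $v=w_N-w_M$ and small $\delta$, comparison with a difference quotient gives
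$$\|\partial_tv\|_{C_tH^{-2}}\lesssim\delta^{-1}\|v\|_\infty+\delta^{1/2}\|\partial_t^2v\|_{L^2_tH^{-2}}.$$
So $\partial_tv\to0$ in probability in $C_tH^{-2}$. Interpolating with the bound in $C_tH^{-a}$, where $a<1$, proves the second claim. $\square$

Now take $T=R=1$. By (1), $K\ge0$ for these times, so
$$\|w_N^1(t)\|_\infty\le eB\,\|K\Theta_N(t)\|_\infty.$$
By (8), $K\Theta_N$ converges in probability in $C(\Sigma)$ to a continuous process $V$ with $V(0)=0$. It is adapted to the completed filtration generated by $\vec\Psi(0)$ and $\xi$. Hence
$$\tau=1\wedge\inf\{t:\ 2eB\|V(t)\|_\infty\ge1\}$$
is a positive stopping time, and it depends on $\vec v_0$ only through $B$.

With probability tending to one, $|w_N^1|\le1$ on $[0,\tau]$. On that event $w_N=w_N^1$ on $[0,\tau]$, so Proposition 5 proves (i). $\square$

## 5. Proof of (ii)

Now $\lambda>0$, so $b>0$.

### The wave equation

Define
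$$\ell_1=0,\qquad \ell_{j+1}=CB\,e^{\ell_j}\|\Theta_N\|_{L^1(\Sigma)},$$
with $C$ from (1). We claim that $w_N^R\ge-\ell_j$ for $t\le j$, whatever the value of $R$.

For $j=1$ this is immediate from (1). Suppose it holds for $j$, and let $t\le j+1$. By (1), only times $s<t-1\le j$ contribute negatively to $w_N^R(t)$. At those times $f_R(J_Nw_N^R)\le e^{\ell_j}$, which proves the claim for $j+1$.

Thus $w_N$ exists on $[0,T]$, and it equals $w_N^R$ whenever $R\ge\ell_{\lceil T\rceil}$. Since $\mathbb E\|\Theta_N\|_{L^1(\Sigma)}=4\pi^2T$, it follows that
$$\sup_N\mathbb P(w_N\ne w_N^R)\to0\qquad(R\to\infty).$$
Proposition 5 now gives the convergence. $\square$

### The heat equation

Here we assume only $\beta^2<4\pi$, and we use only (3) and (4). Since $K\ge0$, the function $w_N=w_N^0\ge0$ solves (9) globally. Put
$$y_N=J_Nw_N\ge0,\qquad \nu_N=b\Theta_N,\qquad F_N=e^{-y_N}\nu_N,\qquad m_N=\|\nu_N\|_{L^2_tH^{-a}}.$$
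Young's inequality in time for each Fourier mode, followed by (4), gives
$$\|w_N\|_{L^2_tH^{2-a}}\lesssim\|F_N\|_{L^2_tH^{-a}}\le m_N.\tag{10}$$

For numbers $y,y',\nu,\nu'\ge0$ we have
$$(y-y')(e^{-y}\nu-e^{-y'}\nu')\le h(y,y')(\nu-\nu'),\qquad h(y,y')=(y-y')e^{-\max(y,y')}.\tag{11}$$
Indeed, by symmetry we may assume $y\ge y'$, and then $e^{-y'}\nu'\ge e^{-y}\nu'$. The function $h$ vanishes at the origin, and its partial derivatives are bounded by $1$ on $[0,\infty)^2$. So (10) implies
$$\|h(y_N,y_M)\|_{L^2_tH^1}\lesssim m_N+m_M.$$

Let $v=w_N-w_M$. The forcing terms are bounded functions, so the usual energy identity holds:
$$\begin{aligned}\tfrac12\tfrac d{dt}\|v\|_{L^2}^2+\tfrac12\|v\|_{H^1}^2&=\langle v,J_NF_N-J_MF_M\rangle\\&=\langle y_N-y_M,F_N-F_M\rangle+\langle(J_M-J_N)w_M,F_N\rangle+\langle(J_N-J_M)w_N,F_M\rangle.\end{aligned}$$
Apply (11) to the first term and (10) to the other two. This gives
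$$\|v\|_{C_tL^2}^2+\|v\|_{L^2_tH^1}^2\lesssim(m_N+m_M)\|\nu_N-\nu_M\|_{L^2_tH^{-a}}+\|J_N-J_M\|_{H^1\to H^a}\,m_Nm_M.$$
The operator norm tends to $0$ because $a<1$. By (3), the right side tends to $0$ in $L^1(\Omega)$. Hence $w_N$ converges in probability in $C_tL^2\cap L^2_tH^1$. $\square$

Since $2-a>1$, interpolation with (10) shows that $w_N$ also converges in probability in $L^2_tC_x$.

## 6. Proof of (iii) and (iv)

**Non-triviality.** Independence of $\chi$ follows by interlacing, as explained in Section 1.

By (3) and Sections 4 and 5, there is a subsequence along which the following hold almost surely on the interval of existence:

- $\Theta_N\to\Theta$ in $L^2_tH^{-a}$, where $\Theta(t)$ is a nonnegative measure for almost every $t$;
- $w_N\to w$ in $L^2_tC_x$, and the $w_N$ are uniformly bounded below.

The masses $\int\Theta_N(t,x)\,dx$ are then bounded in $L^2_t$, so $\Theta_N\to\Theta$ against every test function in $L^2_tC_x$. Also $be^{-J_Nw_N}\to be^{-w}$ in $L^2_tC_x$. Passing to the limit in (9) gives the renormalized equation
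$$Lw=b\,e^{-w}\,\Theta$$
in the sense of distributions.

It remains to check that $\Theta((0,t)\times\mathbb T^2)>0$ almost surely for each $t>0$. The Fourier modes of $\Psi$, taken in pairs $\pm n$, are independent processes. Changing finitely many of them multiplies $\Theta_N$ by a factor bounded above and away from zero, uniformly in $N$. So the vanishing of this mass is a tail event, and has probability $0$ or $1$. The mass has mean $4\pi^2t$, so the probability is $0$. This proves (iii). $\square$

**Gibbs measures.** By (3) at $t=0$, the weights
$$q_N=\exp\Big(-\lambda\int\Theta_N(0,x)\,dx\Big)\in(0,1]$$
converge in probability, and hence in $L^1(\mu)$, to a limit $q>0$ that does not depend on $\chi$. Thus $\rho_N\to\rho\propto q\mu$ in total variation, and $\rho$ is equivalent to $\mu$.

To prove invariance we may choose $\chi$. Take $\chi=\psi*\psi/\|\psi\|_{L^2}^2$, with $\psi\in C_c^\infty(\mathbb R^2)$ real, even and nonzero. Then $S_N$ has a nonnegative kernel and finite rank.

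In (B), the modes outside the range of $S_N$ follow the linear equation, which preserves their Gaussian law. The remaining modes independently follow a finite-dimensional Langevin equation,
$$dX=-\tfrac12\nabla U\,dt+dW\qquad\text{or}\qquad dX=Y\,dt,\quad dY=-(\nabla U+Y)\,dt+\sqrt2\,dW,$$
with the smooth, uniformly convex potential $U(X)=\frac12\|X\|_{H^1}^2+\lambda C_N\int e^{\beta S_NX}$. It is classical that these equations preserve $e^{-U}dX$ and $e^{-U-|Y|^2/2}\,dX\,dY$, respectively [P, Chapters 4 and 6].

Hence, for bounded continuous $\Phi$ on $\mathcal H^{-\varepsilon}$,
$$\mathbb E\big[q_N\Phi(\vec u_N(t))\big]=\mathbb E\big[q_N\Phi(\vec\Psi(0))\big].$$
Letting $N\to\infty$ and using (ii) shows that the limiting dynamics preserves $\rho$.

Finally, let $S_N$ be any regularization with a nonnegative kernel. Since $\rho\ll\mu$, the convergence in probability in (ii) persists when the initial datum $\vec u_0$ has law $\rho$. Convergence in total variation lets us choose data $\vec u_{0,N}\sim\rho_N$, independent of the noise, with $\mathbb P(\vec u_{0,N}\ne\vec u_0)\to0$. The solutions with these data have the same limit. This proves (iv). $\square$

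## References

[B] N. Berestycki, *An elementary approach to Gaussian multiplicative chaos*, Electron. Commun. Probab. 22 (2017).

[CH] I. Chevyrev, M. Hofstetter, *Langevin dynamics for weighted exponential models in the $L^1$ regime*, arXiv:2612.07704.

[DPD] G. Da Prato, A. Debussche, *Strong solutions to the stochastic quantization equations*, Ann. Probab. 31 (2003).

[FZ] J. Forlano, Y. Zine, *Invariant Gibbs dynamics for the hyperbolic sinh-Gordon model*, arXiv:2602.14996.

[G] C. Garban, *Dynamical Liouville*, J. Funct. Anal. 278 (2020); arXiv:1805.04507.

[HS] M. Hairer, H. Shen, *The dynamical sine-Gordon model*, Comm. Math. Phys. 341 (2016).

[HKK1] M. Hoshino, H. Kawabi, S. Kusuoka, *Stochastic quantization associated with the $\exp(\Phi)_2$-quantum field model driven by space-time white noise on the torus*, arXiv:1907.07921.

[HKK2] M. Hoshino, H. Kawabi, S. Kusuoka, *Stochastic quantization associated with the $\exp(\Phi)_2$-quantum field model driven by space-time white noise on the torus in the full $L^1$-regime*, arXiv:2007.08171.

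[ORW] T. Oh, T. Robert, Y. Wang, *On the parabolic and hyperbolic Liouville equations*, Comm. Math. Phys. 387 (2021); arXiv:1908.03944.

[P] G. A. Pavliotis, *Stochastic Processes and Applications*, Springer, 2014.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[Z] Y. Zine, *Hyperbolic sine-Gordon model beyond the first threshold*, preprint, 2025.
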